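\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\IP}{\mathrm{IP}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\FOP}{\mathrm{FOP}}
\newcommand{\NFOP}{\mathrm{NFOP}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\FSOP}{\mathrm{FSOP}}
\newcommand{\Fill}{\mathrm{Fill}}
\renewcommand{\phi}{\varphi}

\title{A Shelah dichotomy in every arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

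\begin{document}

\begin{abstract}
We prove that, for every $k\geq 2$, a theory with the functional order property $\FOP_k$ either has the independence property $\IP_k$ or has $\SOP_n$ for all $n$. Hence $\NIP_k$ and $\NFOP_k$ coincide for simple theories, for $\NSOP_4$ theories, and at every other level of the $\NSOP_n$ hierarchy. The witnesses of $\SOP_n$ that we construct are themselves functional, which turns the implication into a characterisation of $\FOP_k$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Classification theory is currently being extended in two directions. One follows Shelah's $\NSOP_n$ hierarchy \cite{She96} beyond the simple theories. Its first three levels coincide by results of Mutchnik \cite{Mut26a} and Chernikov \cite{Che26}, while the fourth contains the free amalgamation theories \cite{Con17} and all theories with symmetric Conant-independence \cite{Mut22}. The other direction raises the arity. Here $\NIP$ becomes Shelah's $\NIP_k$ (\cite{She14}, \cite{CPT19}), and stability becomes $\NFOP_k$. The latter was found for $k=2$ by Terry and Wolf in their work on arithmetic and hypergraph regularity (\cite{TW21a}, \cite{TW21b}), and was developed for all $k$ by Abd Aldaim, Conant, and Terry \cite{ACT23}.

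Several structures have been located in both hierarchies. Miguel-G\'omez \cite{MG24} showed that the $\mathbf{H}_4$-free $3$-hypertournament is strictly $\NSOP_4$, has $\IP_2$, and is $\NFOP_3$. For $c>2$, d'Elb\'ee, M\"uller, Ramsey, and Siniora \cite{DMRS25} showed that the generic $c$-nilpotent Lie algebra over $\mathbb{F}_p$ is strictly $\NSOP_4$ and $\NIP_c$. It is natural to ask how the position of a theory in one hierarchy constrains its position in the other.

For $k=1$ there is a classical answer: by a theorem of Shelah \cite[Theorem II.4.7]{She90}, an unstable theory has the independence property or the strict order property. Abd Aldaim conjectured an analogue for $k=2$, involving a ternary form $\SOP(2)$ of the strict order property (see \cite{MG26}). Shelah's proof works with Boolean combinations of instances of one formula, and Miguel-G\'omez \cite{MG26} has shown that the conjecture is false in that local form. Our main result is a global dichotomy valid for every $k$.

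\begin{theorem}\label{thm:main}
Let $k\geq 2$. If a complete theory $T$ has $\FOP_k$, then $T$ has $\IP_k$, or $T$ has $\SOP_n$ for all $n\geq 3$. In particular, if $T$ is $\NSOP_n$ for some $n$, then $T$ is $\NIP_k$ iff it is $\NFOP_k$.
\end{theorem}

The second alternative is Shelah's \emph{strong} order property. It is weaker than the \emph{strict} order property, so we do not prove Abd Aldaim's conjecture as stated. We do, however, obtain an exact decomposition of $\FOP_k$. In \S\ref{sec:basic} we define a functional version $\FSOP^k_n$ of $\SOP_n$. It asks for a definable family of relations, none with an $n$-cycle, which can order a set independently at each point of a $(k-1)$-dimensional grid of parameters.

\begin{theorem}\label{thm:exact}
Let $k\geq 2$. If $T$ is $\NIP_k$, then the properties
\[
\FOP_k,\quad \FSOP^k_2,\quad \FSOP^k_3,\quad \FSOP^k_4,\quad\dots
\]
are all equivalent for $T$. Consequently, a complete theory has $\FOP_k$ iff it has $\IP_k$ or has $\FSOP^k_n$ for all $n\geq 2$.
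\end{theorem}

Shelah's argument transforms a realised pattern into an omitted one by exchanging neighbouring terms of an indiscernible sequence, and reads off an inclusion of definable sets from the first exchange that fails. In higher arity, each term occurs in many entries of the pattern, and a failed exchange no longer gives an inclusion. We keep his idea of changing a pattern one place at a time over an indiscernible base, but we climb the hierarchy one level at a time, introducing new quantifiers at each step. The hypothesis of $\NIP_k$ is used through a counting principle (Lemma \ref{lem:covering}): finitely many formulas that can be prescribed independently over a $k$-dimensional grid can be satisfied together.

We set up the tools in \S\ref{sec:basic}. In \S\ref{sec:base} we pass from $\FOP_k$ to $\FSOP^k_2$. The main step, from $\FSOP^k_{n-1}$ to $\FSOP^k_n$, occupies \S\ref{sec:step}. In \S\ref{sec:consequences} we deduce the theorems and give some consequences.

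\subsection*{Keywords} Functional order property, $k$-dependence, $\NSOP_n$, Shelah's dichotomy

\section{Conventions and preliminaries}

Throughout, $k\geq 2$ is fixed, and we work in a monster model of a complete theory $T$. Single letters may denote finite tuples, and formulas may contain parameters. We write $[N]=\{1,\dots,N\}$.

A \textbf{grid} is a product $J=J_1\times\dots\times J_{k-1}$ of non-empty finite linearly ordered sets. Its elements are called \textbf{rows}. The variable $z$ always comes partitioned as $(z^1,\dots,z^{k-1})$. We write $z_J$ for a family consisting of one copy $z^s_i$ of $z^s$ for each $s\in[k-1]$ and $i\in J_s$, and for a row $j$ we put
\[
z_j=(z^1_{j_1},\dots,z^{k-1}_{j_{k-1}}).
\]
The same notation applies to tuples of elements and to other products of index sets.

\subsection{Classification properties}

\begin{definition}
\begin{enumerate}[(i)]
\item A formula $\theta(x;y^1,\dots,y^k)$ has $\IP_k$ if there are $(d^s_i)_{s\in[k],i\in\omega}$ and $(a_S)_{S\subseteq\omega^k}$ such that $\models\theta(a_S;d_j)$ iff $j\in S$.
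\item A formula $\phi(x,z,y)$ has $\FOP_k$ if there are $(b^s_i)_{s\in[k-1],i\in\omega}$, $(c_i)_{i\in\omega}$, and $(a_f)_{f\colon\omega^{k-1}\to\omega}$ such that $\models\phi(a_f,b_j,c_i)$ iff $i\leq f(j)$.
\item For $n\geq3$, a formula $\phi(x,y)$ has $\SOP_n$ if there is $(a_i)_{i\in\omega}$ with $\models\phi(a_i,a_j)$ for all $i<j$, and $\phi(x_0,x_1)\wedge\dots\wedge\phi(x_{n-1},x_0)$ is inconsistent.
\end{enumerate}
The theory $T$ has one of these properties if some formula does. Otherwise, it is $\NIP_k$, $\NFOP_k$, or $\NSOP_n$, respectively.
\end{definition}

Parameters can be absorbed into the witnessing tuples, so allowing them does not affect these properties of $T$.

\begin{fact}[{\cite[\S2]{ACT23}}]\label{fact:implications}
For theories, $\NFOP_k\Rightarrow\NIP_k\Rightarrow\NFOP_{k+1}$.
\end{fact}

We also need the generalised Sauer--Shelah lemma of Chernikov, Palac\'in, and Takeuchi.

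\begin{fact}[{\cite[\S3]{CPT19}}]\label{fact:sauer}
Suppose $\theta(x;y^1,\dots,y^k)$ does not have $\IP_k$. There is $\varepsilon>0$ such that, for all large $N$ and all $(d^s_i)_{s\in[k],i\in[N]}$, there are at most $2^{N^{k-\varepsilon}}$ sets of the form $\{j\in[N]^k:{}\models\theta(a;d_j)\}$.
\end{fact}

\subsection{The Ne\v{s}et\v{r}il--R\"odl theorem}

A \textbf{box} is a sequence $X_1,\dots,X_k$ of finite linearly ordered sets, possibly empty. Its \textbf{cells} are the elements of $X_1\times\dots\times X_k$. A \textbf{sub-box} is obtained by taking a subset of each $X_s$. For a finite non-empty set $\Lambda$, a \textbf{$\Lambda$-labelled box} is a box with a map from its cells to $\Lambda$.

\begin{fact}[\cite{NR77}, \cite{AH78}]\label{fact:NR}
For every $\Lambda$-labelled box $G$ and every $r$, there is a $\Lambda$-labelled box $G'$ with the following property. For every $r$-colouring of the sub-boxes of $G'$, there is a copy of $G$ in $G'$ within which isomorphic labelled sub-boxes have the same colour.
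\end{fact}

To deduce this from the usual statement, view $G$ as an ordered structure with a unary predicate for each $X_s$ and a $k$-ary relation for each label. Apply the theorem once for each isomorphism type of sub-box. In the resulting structure, discard the points not in exactly one predicate, and relabel arbitrarily the cells without exactly one label. This does not affect any copy of $G$ or of a sub-box of $G$.

\section{Basic properties}\label{sec:basic}

\subsection{Definition of the functional strong order properties}

\begin{definition}
Let $\Sigma$ be a finite non-empty set. A \textbf{$\Sigma$-configuration} $E$ consists of:
\begin{itemize}
\item a grid $J$ and a finite linearly ordered set $X$, whose elements are called \textbf{columns};
\item a further linear order $<_j$ on $X$ for each row $j\in J$;
\item a colouring $\sigma\colon X\times J\to\Sigma$.
\end{itemize}
When $|\Sigma|=1$, we just say \textbf{configuration}. An embedding is given by increasing injections on $X$ and on each $J_s$ which preserve the orders $<_j$ and the colours.
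\end{definition}

The original order on $X$, which we call the \textbf{base order}, is only there for the sake of Fact \ref{fact:NR}.

\begin{definition}\label{def:fsop}
Let $\phi(x,y;z)$ be a formula with $x$ and $y$ of the same sort, and let $\chi=(\chi_\alpha(x;z))_{\alpha\in\Sigma}$ be a family of formulas.
\begin{enumerate}[(i)]
\item We say $(\phi,\chi)$ has \textbf{independent chains} if, for every $\Sigma$-configuration $E$, the following formula is consistent:
\[
\Gamma_E(x_X,z_J):=\bigwedge_{j\in J}\Big(\bigwedge_{u<_ju'}\phi(x_u,x_{u'};z_j)\wedge\bigwedge_{u\in X}\chi_{\sigma(u,j)}(x_u;z_j)\Big).
\]
We say $\phi$ has independent chains if this holds when $\chi$ is \textbf{trivial}, i.e., consists of the single formula $x=x$.
\item We say $\phi$ \textbf{has an $n$-cycle} if $\phi(x_0,x_1;z)\wedge\dots\wedge\phi(x_{n-1},x_0;z)$ is consistent.
\item For $n\geq2$, we say $T$ has $\FSOP^k_n$ if some formula with independent chains has no $n$-cycle.
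\end{enumerate}
\end{definition}

\begin{notation}
We write $\phi^m(x,y;z)$ for the formula saying that there are $x_0,\dots,x_m$ with $x_0=x$, $x_m=y$, and $\phi(x_i,x_{i+1};z)$ for all $i<m$. In particular, $\phi^0$ is equality.
\end{notation}

\begin{lemma}\label{lem:easy}
\begin{enumerate}[(i)]
\item $\FSOP^k_{n+1}$ implies $\FSOP^k_n$ for all $n\geq 2$.
\item $\FSOP^k_2$ implies $\FOP_k$.
\item $\FSOP^k_n$ implies $\SOP_n$ for all $n\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\phi$ witness $\FSOP^k_{n+1}$. Any configuration can be enlarged by giving each column a new column that follows it immediately in every row. Hence $\phi\wedge\phi^2$ has independent chains. An $n$-cycle of this formula would give an $(n+1)$-cycle of $\phi$.

(ii) Let $\phi$ witness $\FSOP^k_2$. On the grid $J=[N]^{k-1}$, take a column for each $i\in[N]$ and one for each $f\colon J\to[N]$. In row $j$, order them by the values $2i$ and $2f(j)+1$, breaking ties arbitrarily. Since $\phi$ has no $2$-cycle, a realisation satisfies $\phi(c_i,a_f;b_j)$ iff $i\leq f(j)$. Now apply compactness.

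(iii) Let $\phi$ witness $\FSOP^k_n$. Configurations with one row and compactness give $b$ such that $\phi(x,y;b)$ has an infinite chain.
\end{proof}

\begin{example}\label{ex:h4}
A $3$-hypertournament assigns a cyclic orientation $R$ to each $3$-element set, and $\mathbf{H}_4$ is the $3$-hypertournament on four points in which each point $p$ induces a cyclic tournament $R(p,\cdot,\cdot)$ on the other three. In the homogeneous $\mathbf{H}_4$-free $3$-hypertournament, the formula $R(z,x,y)\wedge R(z',y,x)$ has no $3$-cycle; this is the witness of $\SOP_3$ in \cite{MG24}.

For $k=2$, with $zz'$ as the row variable, it also has independent chains. Given a configuration, take a linearly ordered set $P=\{p_j,p'_j:j\in J\}$. Orient the triples inside $P$ and inside $X$ increasingly. Put $R(p,q,u)$ for $p<q$ in $P$ and $u\in X$, and put $R(p_j,u,u')$ and $R(p'_j,u',u)$ whenever $u<_ju'$. In any $4$-element set, the least point of $P$, or the least column if there is no such point, induces a transitive tournament on the others. So the structure is $\mathbf{H}_4$-free.

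Thus this theory has $\FSOP^2_3$. It does not have $\FSOP^2_4$, since it is $\NSOP_4$ by \cite{MG24}. Hence the first part of Theorem \ref{thm:exact} needs the hypothesis of $\NIP_k$.
\end{example}

We use the failure of $\FSOP^k_n$ to close up cycles whose sides are different types. The device of concatenating the variables is standard for $\SOP_n$; compare Mutchnik's helix maps \cite{Mut26b}.

\begin{lemma}\label{lem:polygon}
Suppose $T$ does not have $\FSOP^k_n$. For $i\in\mathbb{Z}/n$, let $\pi_i(y_i,y_{i+1};z,w)$ be a partial type over a small set. Suppose that for every $N$, writing $I=[N]^{k-1}$, there are tuples $b_I$, $e$, and $a^i_f$, for $i\in\mathbb{Z}/n$ and $f\colon I\to[N]$, such that
\[
\models\pi_i(a^i_f,a^{i+1}_g;b_\iota,e)\quad\text{whenever $\iota\in I$ and $f(\iota)<g(\iota)$.}
\]
Then $\bigcup_i\pi_i(y_i,y_{i+1};z,w)$ is consistent.
\end{lemma}

\begin{proof}
By compactness, we may assume that each $\pi_i$ is a formula. Regard $w$ as part of $z^1$, and let
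\[
\Phi(y_0\dots y_{n-1},y'_0\dots y'_{n-1};z,w):=\bigwedge_i\pi_i(y_i,y'_{i+1};z,w).
\]
Given a configuration, choose $N\geq|X|$ so large that $J$ can be identified with a sub-grid of $I$. For each column $u$, choose $f_u\colon I\to[N]$ so that $f_u(j)$ is the position of $u$ in $<_j$ for all $j\in J$. The tuples $(a^i_{f_u})_i$ show that $\Phi$ has independent chains. So $\Phi$ has an $n$-cycle. Let $y_i$ be the $i$th component of its $i$th vertex.
\end{proof}

\subsection{A covering lemma}

\begin{lemma}\label{lem:covering}
Suppose $T$ is $\NIP_k$, and let $\theta_1,\dots,\theta_r$ be formulas in the variables $(x;y^1,\dots,y^k)$. Suppose that for every $N$ there is $(d^s_i)_{s\in[k],i\in[N]}$ such that, for every $\eta\colon[N]^k\to[r]$, the set
\[
\{\theta_{\eta(j)}(x;d_j):j\in[N]^k\}
\]
is consistent. Then $\theta_1\wedge\dots\wedge\theta_r$ is consistent.
\end{lemma}

\begin{proof}
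Suppose not, and fix a large $N$. The \emph{trace} of a tuple $a$ is the sequence of sets $S_t=\{j:{}\models\theta_t(a;d_j)\}$ for $t\in[r]$. By Fact \ref{fact:sauer}, there are at most $2^{rN^{k-\varepsilon}}$ traces, where $\varepsilon>0$ does not depend on $N$. Say that a trace covers $\eta$ if $j\in S_{\eta(j)}$ for all $j$. By hypothesis, every $\eta$ is covered. No $j$ lies in all of the $S_t$, so each trace covers at most $(r-1)^{N^k}$ functions. Therefore
\[
r^{N^k}\leq 2^{rN^{k-\varepsilon}}(r-1)^{N^k},
\]
which is false for large $N$.
\end{proof}

\subsection{Coherent families of types}

An \textbf{ordered $\Sigma$-box} is a $\Sigma$-labelled box together with a linear order $\prec$ on its cells. To each point of $X_s$ we attach a tuple of variables whose sort depends only on $s$. Suppose that, for each ordered $\Sigma$-box $E$, we have a partial type $\Pi_E$ in these variables over a fixed small set $C$. We call the family $(\Pi_E)_E$ \textbf{coherent} if each $\Pi_E$ is consistent and $\Pi_{E'}\vdash h(\Pi_E)$ for every embedding $h\colon E\to E'$.

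The next lemma is a coloured variant of the existence of the generalised indiscernibles of \cite{ACT23}. We derive it from Fact \ref{fact:NR}.

\begin{lemma}\label{lem:coherent}
For every coherent family $(\Pi_E)_E$, there is a coherent family $(p_E)_E$ of complete types over $C$ with $\Pi_E\subseteq p_E$.
\end{lemma}

\begin{proof}
We need types $p_E\supseteq\Pi_E$ such that $\delta\in p_E$ iff $h(\delta)\in p_{E'}$, for all embeddings $h\colon E\to E'$ and formulas $\delta$. By compactness of the product of the type spaces, it suffices to meet finitely many such conditions. They involve finitely many ordered boxes, all embedding in a single one $E$, and a finite set $\Delta$ of formulas, each attached to an isomorphism type of ordered box. In a realisation, the \emph{$\Delta$-type} of a sub-box is the set of formulas in $\Delta$ which are attached to its isomorphism type and hold of it. It is enough to realise $\Pi_E$ so that isomorphic ordered sub-boxes have the same $\Delta$-type: we then let $p_A$ be the type of any one copy of $A$.

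Let $m$ be the number of cells of $E$, and let $R$ be large in terms of $E$ and $\Delta$. Let $G$ be an $([R]\times\Sigma)$-labelled box containing every such labelling of the underlying box of $E$. Take $G'$ from Fact \ref{fact:NR} for $2^{|\Delta|}$ colours. Make $G'$ an ordered $\Sigma$-box by ordering its cells according to their labels in $[R]$, breaking ties arbitrarily, and realise $\Pi_{G'}$. We obtain a copy of $G$ in which the $\Delta$-type of a sub-box depends only on its labelled isomorphism type.

Let $A$ be an ordered sub-box of $E$ with $t$ cells, and let $P\subseteq[R]$ have size $t$. Label the cells of $A$ increasingly by $P$, keeping their labels in $\Sigma$. The result occurs in our copy of $G$; let $c_A(P)$ be its $\Delta$-type. By Ramsey's theorem and the choice of $R$, there is a subset of $[R]$ of size $m$ which is homogeneous for all the $c_A$. Label $E$ increasingly by this subset, and take an occurrence of the result in the copy of $G$. It is isomorphic to $E$ as an ordered $\Sigma$-box, so it realises $\Pi_E$, and its isomorphic ordered sub-boxes have equal $\Delta$-types.
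\end{proof}

\begin{corollary}\label{cor:types}
Suppose $(\phi,\chi)$ has independent chains and is defined over $C$. There are complete types $p_E(x_X,z_J)$ over $C$, one for each $\Sigma$-configuration $E$, such that $\Gamma_E\in p_E$ and $h(p_E)\subseteq p_{E'}$ for every embedding $h\colon E\to E'$.
\end{corollary}

\begin{proof}
An ordered $\Sigma$-box with $X_2,\dots,X_k$ non-empty determines a $\Sigma$-configuration, with columns $X_1$, grid $X_2\times\dots\times X_k$, and $u<_ju'$ iff $(u,j)\prec(u',j)$. The corresponding formulas $\Gamma$, with no condition on the remaining boxes, form a coherent family. Apply Lemma \ref{lem:coherent} to it. Conversely, make each $\Sigma$-configuration an ordered $\Sigma$-box by ordering the cells $(u,j)$ first by $j$, lexicographically, and then by $<_j$. Embeddings of configurations become embeddings of ordered boxes, so the types of these boxes are as required.
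\end{proof}

\section{From the functional order property to $\FSOP^k_2$}\label{sec:base}

In the definition of $\FOP_k$, only the $a_f$ move from row to row, while the order of the $c_i$ is fixed. We first remove this asymmetry.

\begin{proposition}\label{prop:base}
If $T$ is $\NIP_k$ and has $\FOP_k$, then $T$ has $\FSOP^k_2$.
\end{proposition}

\begin{proof}
Let $\phi(x,z,y)$ have $\FOP_k$. We use ordered boxes with $|\Sigma|=1$, attaching copies of $x$ to $X_1$ and copies of $z^s$ to $X_{s+1}$. Let $\Pi_E$ say that, for every final segment $S$ of the cells of $E$, there is $y$ such that $\phi(x_u,z_j,y)$ holds exactly for $(u,j)\in S$. To realise $\Pi_E$, number the cells increasingly and interpret $x_u$ as $a_{f_u}$, where $f_u(j)$ is the number of the cell $(u,j)$. Every final segment of a sub-box is the trace of a final segment of the whole box, so the family is coherent. Let $(p_E)_E$ be given by Lemma \ref{lem:coherent}.

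Every set of cells is a final segment for some order. So, if $p_E$ never depended on the order of the cells, $\phi$ would have $\IP_k$ with $y$ as the distinguished variable. Any two linear orders of a finite set are connected by transpositions of adjacent elements. Hence there are ordered boxes $E$ and $E'$ on the same sets $X_1,\dots,X_k$ such that $p_E\neq p_{E'}$, and whose orders differ only in that two adjacent cells satisfy $e\prec e'$ in $E$ and $e'\prec e$ in $E'$.

From now on we only use the coherence of $(p_E)_E$. After permuting the coordinates and renaming the variables, we may therefore assume that the first coordinates $u$ of $e$ and $u'$ of $e'$ are distinct. Choose $\delta(x,x';z,w)\in p_E\setminus p_{E'}$. Here $x$ and $x'$ are the variables of $u$ and $u'$, $w$ lists those of the other points of $X_1$, and $z^s$ lists those of all of $X_{s+1}$. Regard $w$ as part of $z^1$, and let
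\[
\psi(xx',yy';z,w):=\delta(x,y';z,w)\wedge\neg\delta(y,x';z,w).
\]
Clearly $\psi$ has no $2$-cycle. We show that it has independent chains.

Take a configuration with columns $V$ and grid $J$. We build an ordered box $F$. Its first set is $X_1$, with $u$ replaced by an interval of copies $(u_v)_{v\in V}$ and $u'$ by an interval of copies $(u'_v)_{v\in V}$. Its $(s+1)$st set is $J_s\times X_{s+1}$, ordered lexicographically. Each cell of $F$ lies over a row $j\in J$ and over a cell of $E$. Order the cells first by $j$. For fixed $j$, order them by their images in $E$, except that the cells over $e$ and $e'$ form a single interval, in which they are ordered by comparing their indices $v$ in $<_j$. Break all remaining ties arbitrarily.

For distinct $v,v'\in V$ and $j\in J$, consider the sub-box formed by $u_v$, $u'_{v'}$, the set $X_1\setminus\{u,u'\}$, and the sets $\{j_s\}\times X_{s+1}$. It is isomorphic to $E$ if $v<_jv'$, and to $E'$ otherwise. Realise $p_F$, and assign to the column $v$ the pair of tuples at $u_v$ and $u'_v$. By coherence, $\psi$ holds in row $j$ between the pairs assigned to $v$ and $v'$ whenever $v<_jv'$.
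\end{proof}

\section{Shortening cycles}\label{sec:step}

In this section we prove the following.

\begin{proposition}\label{prop:step}
Let $n\geq3$. If $T$ is $\NIP_k$ and does not have $\FSOP^k_n$, then $T$ does not have $\FSOP^k_{n-1}$.
\end{proposition}

We assume the hypotheses of the proposition throughout the section. Given $\phi$ with independent chains, we look for $v$ and $c$ such that $\phi^{n-3}(v,c;z)$ and $\phi^2(c,v;z)$ hold for a single value of $z$. We first arrange for one or the other to hold, as we please, in many different rows.

\subsection{Cuts and tasks}

Fix $(\phi,\chi)$ with independent chains, and types $p_E$ as in Corollary \ref{cor:types}. If $n=3$, we assume that $\chi$ is trivial.

\begin{definition}
Let $Z$ be a set of columns of a $\Sigma$-configuration with grid $J$.
\begin{enumerate}[(i)]
\item A \textbf{cut} in $Z$ is a family $\lambda=(L_j)_{j\in J}$, where $L_j$ is an initial segment of $(Z,<_j)$, possibly empty or all of $Z$. We put
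\[
\Fill_\lambda(c;x_Z,z_J):=\bigwedge_{j\in J}\Big(\bigwedge_{u\in L_j}\phi(x_u,c;z_j)\wedge\bigwedge_{u\in Z\setminus L_j}\phi(c,x_u;z_j)\Big).
\]
\item A \textbf{task} for $Z$ is a triple $\tau=(\lambda,\rho,S)$, where $\lambda$ is a cut in $Z$, $\rho\colon J\to\Sigma$, and $S\subseteq J$. If $n=3$, we require $S=J$. We let $\theta_\tau(v;x_Z,z_J)$ be the formula
\begin{multline*}
\exists c\,\Big(\Fill_\lambda(c;x_Z,z_J)\wedge\bigwedge_{j\in J}\chi_{\rho(j)}(c;z_j)\\
\wedge\bigwedge_{j\in S}\phi^{n-3}(v,c;z_j)\wedge\bigwedge_{j\notin S}\phi^2(c,v;z_j)\Big).
\end{multline*}
\end{enumerate}
\end{definition}

For $n=3$, the formula $\theta_\tau$ is equivalent to $\Fill_\lambda(v;x_Z,z_J)$.

\begin{notation}\label{not:blocks}
Given a grid $J$ and a number $N$, let $I=[N]^{k-1}$, and let $N\cdot J$ be the grid with factors $[N]\times J_s$, ordered lexicographically. We identify its rows with pairs $(\iota,j)\in I\times J$. Each \textbf{block} $\{\iota\}\times J$ is a sub-grid isomorphic to $J$. If we partition $z_J$ into $k-1$ parts according to $s$, then $z_{N\cdot J}$ is just $(z_J)_I$. So the blocks can play the role of rows in Lemmas \ref{lem:polygon} and \ref{lem:covering}.

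Giving a task over $N\cdot J$ is the same as giving a task over each block. The formula $\theta$ of the former implies the formulas $\theta$ of all the latter.
\end{notation}

\subsection{Performing tasks one after another}

The next lemma finds a single $v$ performing prescribed tasks for consecutive sets of columns. To make the induction work, we also require $v$ to fill an arbitrary cut in the columns that come after them. This lemma does not use $\NIP_k$.

\begin{lemma}\label{lem:sweep}
Let $E$ be a $\Sigma$-configuration with grid $J$, whose columns are partitioned into sets $Z_1,\dots,Z_m,Y$ with
\[
Z_1<_j\dots<_jZ_m<_jY\quad\text{for all }j\in J.
\]
Let $\tau_i$ be a task for $Z_i$ for each $i\in[m]$, and let $\kappa$ be a cut in $Y$. Then
\[
p_E\vdash\exists v\,\Big(\Fill_\kappa(v;x_Y,z_J)\wedge\bigwedge_{i\in[m]}\theta_{\tau_i}(v;x_{Z_i},z_J)\Big).
\]
\end{lemma}

\begin{proof}
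We use induction on $m$, for all configurations at once. If $m=0$, extend $E$ to $E'$ by adding a column which sits at the cut in every row. The conclusion follows since $p_E\subseteq p_{E'}$ and $\Gamma_{E'}\in p_{E'}$.

Let $m\geq1$. Write $D=Z_1\cup\dots\cup Z_{m-1}$, $Z=Z_m$, $\tau_m=(\lambda,\rho,S)$, $\lambda=(L_j)_j$, and $\kappa=(K_j)_j$. We apply Lemma \ref{lem:polygon} to the $n$ tuples of variables
\[
y_0=v,\quad y_1,\ \dots,\ y_{n-3},\quad y_{n-2}=x_Z,\quad y_{n-1}=x_Y.
\]
The row variable is $z_J$, and $w=(x_D,x_d)$, where $x_d$ is a new copy of $x$. The types are:
\begin{align*}
\pi_i&:=\bigwedge_{j\in S}\phi(y_i,y_{i+1};z_j)\qquad(0\leq i\leq n-4),\\
\pi_{n-3}&:=\Fill_\lambda(y_{n-3};x_Z,z_J)\wedge\bigwedge_{j\in J}\chi_{\rho(j)}(y_{n-3};z_j)\wedge\bigwedge_{j\notin S}\phi(y_{n-3},x_d;z_j),\\
\pi_{n-2}&:=p_E(x_D,x_Z,x_Y,z_J),\\
\pi_{n-1}&:=\Fill_\kappa(v;x_Y,z_J)\wedge\bigwedge_{i\in[m-1]}\theta_{\tau_i}(v;x_{Z_i},z_J)\wedge\bigwedge_{j\in J}\phi(x_d,v;z_j).
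\end{align*}
In a realisation of their union, $c=y_{n-3}$ witnesses $\theta_{\tau_m}(v;x_Z,z_J)$, with $x_d$ as the midpoint of the paths of length $2$. As $p_E$ is complete, this gives the conclusion. It remains to verify the hypothesis of Lemma \ref{lem:polygon}.

Fix $N$. We define a $\Sigma$-configuration $F$ on the grid $N\cdot J$. Its columns are those of $D$, a new column $d$, and, for each $f\colon I\to[N]$:
\begin{itemize}
\item a copy $Z^f$ of $Z$ and a copy $Y^f$ of $Y$;
\item new columns $t^f_1,\dots,t^f_{n-3}$, which we call \emph{path columns}.
\end{itemize}
The base order is obtained from that of $E$ by replacing each column of $Z\cup Y$ with an interval of its copies, and putting the other new columns at the end. In row $(\iota,j)$, the columns of $D$ and the copies keep their colours from row $j$ of $E$, and the other columns get the colour $\rho(j)$.

The order in row $(\iota,j)$ consists of five consecutive intervals,
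\[
D\ <\ \text{low}\ <\ \{d\}\ <\ \text{middle}\ <\ \text{high},
\]
where $D$ is ordered by $<_j$ and the columns are distributed as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & $j\in S$ & $j\notin S$\\ \hline
copies of $L_j$ & low & low\\
path columns & middle & low\\
copies of $Z\setminus L_j$ & middle & low\\
copies of $K_j$ & middle & middle\\
copies of $Y\setminus K_j$ & high & high
\end{tabular}
\end{center}
In the low and high intervals, the copies are ordered as their originals are in $<_j$. If $j\notin S$, the path columns lie after all copies of $L_j$ and before all copies of $Z\setminus L_j$. In the middle interval, a column with superscript $f$ is given the \emph{time} $f(\iota)$, and the columns are ordered by time. Remaining ties are broken in any way that agrees with $<_j$ on each $Z^f$ and each $Y^f$.

Fix a realisation of $p_F$. It provides the tuples $b_I$ and $e$ of Lemma \ref{lem:polygon}. Let $a^1_f,\dots,a^{n-1}_f$ be its tuples at $t^f_1,\dots,t^f_{n-3},Z^f,Y^f$, respectively. To define $a^0_f$, let $Y'$ be the set of all columns of $F$ outside $D$. Let $\kappa_f$ be the cut in $Y'$ whose initial segment in row $(\iota,j)$ consists of the low interval, $d$, and the middle columns of time less than $f(\iota)$. Apply the induction hypothesis to $F$, partitioned as $Z_1,\dots,Z_{m-1},Y'$, with the cut $\kappa_f$ and with each task $\tau_i$ repeated on every block. Let $a^0_f$ be the resulting witness.

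\begin{claim}
If $f(\iota)<g(\iota)$, then $\pi_i(a^i_f,a^{i+1}_g)$ holds on the block $\iota$, for every $i\in\mathbb{Z}/n$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $0\leq i\leq n-4$ and $j\in S$. In row $(\iota,j)$, the column $t^g_{i+1}$ is in the middle and has time greater than $f(\iota)$. So it lies above the cut $\kappa_f$, and also above $t^f_i$ if $i\geq1$. This gives $\pi_i$.

Consider $\pi_{n-3}$, first for $n\geq4$. If $j\in S$, then $t^f_{n-3}$ lies above the low columns of $Z^g$ and below its middle columns, which have a later time. If $j\notin S$, then it was placed at the cut $\lambda$ of every copy of $Z$, and below $d$. In both cases its colour is $\rho(j)$, as required. If $n=3$, then $S=J$, and on this block $\kappa_f$ induces the cut $\lambda$ on $Z^g$. So $a^0_f$ fills that cut.

On the block $\iota$, every column of $Z^f$ is low or has time $f(\iota)$, and every column of $Y^g$ has time $g(\iota)$ or is high. Hence $D<Z^f<Y^g$ in each of its rows. The orders within these three sets, the colours, and the base order are those of $E$. So $D\cup Z^f\cup Y^g$ on this block is a copy of $E$, and $\pi_{n-2}$ holds by Corollary \ref{cor:types}.

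Finally, on the block $\iota$, the cut $\kappa_g$ lies above $d$ and induces the cut $\kappa$ on $Y^f$. Also, $a^0_g$ satisfies $\theta_{\tau_1},\dots,\theta_{\tau_{m-1}}$ on every block. This gives $\pi_{n-1}$.
\end{proof}

The claim is the hypothesis of Lemma \ref{lem:polygon}, so the induction is complete.
\end{proof}

\subsection{Performing all tasks at once}

\begin{lemma}\label{lem:all}
Let $E$ be a $\Sigma$-configuration with columns $Z$ and grid $J$. Then
\[
\Gamma_E(x_Z,z_J)\wedge\bigwedge_\tau\theta_\tau(v;x_Z,z_J)
\]
is consistent, where $\tau$ ranges over all tasks for $Z$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:covering} to the finitely many formulas $\Gamma_E\wedge\theta_\tau$. The distinguished variable is $v$, and the other $k$ variables are $x_Z$ and the $k-1$ parts of $z_J$.

Given $N$, let $F$ be a $\Sigma$-configuration on $N\cdot J$ whose columns are $N$ copies $Z_1,\dots,Z_N$ of $Z$. Each copy carries the orders and colours of $E$ on every block, and $Z_1<\dots<Z_N$ in every row. Fix a realisation of $p_F$. Then $\Gamma_E$ holds of each $Z_i$ on each block. Now suppose a task for $Z$ is assigned to each $(i,\iota)\in[N]\times I=[N]^k$. For fixed $i$, these combine into a task for $Z_i$ over $N\cdot J$, as in Notation \ref{not:blocks}. Lemma \ref{lem:sweep}, with $Y=\varnothing$, gives one $v$ performing all of them. This is the hypothesis of Lemma \ref{lem:covering}.
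\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $\phi$ have independent chains. We must find an $(n-1)$-cycle of $\phi$.

\underline{Case 1}: $n=3$.

Apply Lemma \ref{lem:all} to the configuration with one row and one column. The two cuts give $\phi(v,x;z)\wedge\phi(x,v;z)$.

\underline{Case 2}: $n\geq4$.

We work with pairs $x=(x^0,x^1)$. Let
\[
\Phi(x,y;z):=\phi(x^0,y^0;z)\wedge\phi(x^0,y^1;z)\wedge\phi(x^1,y^0;z).
\]
Using the components with superscript $0$ at the inner vertices of a path, we see that, for $\ell\geq1$,
\begin{equation}\label{eq:paths}
\Phi^\ell(x,y;z)\vdash\phi^\ell(x^0,y^1;z)\wedge\phi^\ell(x^1,y^0;z).
\end{equation}
Given tuples $v_1,\dots,v_m$ and $\alpha\in\{0,1\}^m$, put
\[
\chi^m_\alpha(x;z):=\bigwedge_{i:\,\alpha_i=1}\phi^{n-3}(v_i,x^1;z)\wedge\bigwedge_{i:\,\alpha_i=0}\phi^2(x^1,v_i;z).
\]

\begin{claim}
For every $m$, there are $v_1,\dots,v_m$ such that $(\Phi,\chi^m)$ has independent chains.
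\end{claim}

\begin{proof}[Proof of Claim]
For $m=0$, use pairs with $x^0=x^1$. Suppose $v_1,\dots,v_m$ have been found. Finitely many $\{0,1\}^{m+1}$-configurations always embed in a single one. So, by compactness, it suffices to find $v_{m+1}$ for one such configuration $E'$. Let $Z$ be its set of columns and $J$ its grid.

Let $E$ be obtained from $E'$ by forgetting the last coordinate of each colour. For $u\in Z$, define a task $\tau_u=(\lambda_u,\rho_u,S_u)$ for $Z$ in $E$ as follows. The initial segment of $\lambda_u$ in row $j$ is $\{u':u'<_ju\}$. The colour $\rho_u(j)$ is the colour of $(u,j)$ in $E$. The set $S_u$ consists of the rows $j$ in which the colour of $(u,j)$ in $E'$ ends in $1$.

Apply Lemma \ref{lem:all} to $(\Phi,\chi^m)$ and $E$. We obtain $v$, $(a_u)_{u\in Z}$, and $b_J$, together with a witness $c_u$ of $\theta_{\tau_u}$ for each $u$. Put
\[
v_{m+1}:=v^0\quad\text{and}\quad e_u:=(a^0_u,c^1_u).
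\]
If $u<_ju'$, then $\Phi(a_u,a_{u'};b_j)$, $\Phi(a_u,c_{u'};b_j)$, and $\Phi(c_u,a_{u'};b_j)$ all hold. These supply, in order, the three conjuncts of $\Phi(e_u,e_{u'};b_j)$. Moreover, $\chi^m_{\rho_u(j)}(c_u;b_j)$ holds, and this formula only concerns $c^1_u$. Finally, by \eqref{eq:paths}, we have $\phi^{n-3}(v_{m+1},c^1_u;b_j)$ for $j\in S_u$, and $\phi^2(c^1_u,v_{m+1};b_j)$ for $j\notin S_u$. Therefore $(e_u)_{u\in Z}$ and $b_J$ realise the formula $\Gamma_{E'}$ associated with $(\Phi,\chi^{m+1})$.
\end{proof}

Given $N$, take $v_1,\dots,v_N$ from the claim. Realise a $\{0,1\}^N$-configuration on $J=[N]^{k-1}$ in which every function $J\to\{0,1\}^N$ is the colouring of some column. Then, for every $\eta\colon[N]\times J\to\{0,1\}$, there is $c$ such that
\[
\models\phi^{n-3}(v_i,c;b_j)\ \text{ if }\eta(i,j)=1,\qquad\models\phi^2(c,v_i;b_j)\ \text{ if }\eta(i,j)=0.
\]
By Lemma \ref{lem:covering}, the formula $\phi^{n-3}(v,c;z)\wedge\phi^2(c,v;z)$ is consistent. That is, $\phi$ has an $(n-1)$-cycle.
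\end{proof}

\section{The dichotomy and its consequences}\label{sec:consequences}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Lemma \ref{lem:easy}, each $\FSOP^k_n$ implies $\FOP_k$ in any theory. If $T$ is $\NIP_k$ and has $\FOP_k$, then it has $\FSOP^k_2$ by Proposition \ref{prop:base}, and hence every $\FSOP^k_n$ by Proposition \ref{prop:step} and induction. The last assertion follows, since $\IP_k$ implies $\FOP_k$ by Fact \ref{fact:implications}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Theorem \ref{thm:exact}, Lemma \ref{lem:easy}(iii), and Fact \ref{fact:implications}.
\end{proof}

In general, both implications in Fact \ref{fact:implications} are strict \cite{ACT23}. Within the $\NSOP_n$ hierarchy, the picture becomes
\[
\text{stable}=\NIP\ \Rightarrow\ \NFOP_2=\NIP_2\ \Rightarrow\ \NFOP_3=\NIP_3\ \Rightarrow\ \cdots.
\]

\begin{corollary}
Suppose $T$ is simple, or $\NSOP_1$, or a free amalgamation theory, or has symmetric Conant-independence. Then, for every $k\geq2$, $T$ is $\NIP_k$ iff it is $\NFOP_k$.
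\end{corollary}

\begin{proof}
All of these theories are $\NSOP_4$. For the last two classes, see \cite{Con17} and \cite[Theorem 6.2]{Mut22}.
\end{proof}

Thus, for such theories, a proof of $k$-dependence is already a proof of $\NFOP_k$. For instance:

\begin{corollary}
Let $c>2$. The generic $c$-nilpotent Lie algebra over $\mathbb{F}_p$ is $\NFOP_c$. For $p>c$, so is the generic $c$-nilpotent group of exponent $p$.
\end{corollary}

\begin{proof}
By \cite{DMRS25}, these structures are $\NSOP_4$ and $\NIP_c$.
\end{proof}

\begin{remark}
The proof applies $\NIP_k$ to formulas with more variables and more quantifiers than the given witness of $\FOP_k$. It therefore says nothing about Boolean combinations of instances of that witness, which are the subject of the counterexample in \cite{MG26}. The witness of $\FSOP^k_n$ also changes with $n$. For this reason, we obtain neither a single formula without cycles nor a definable partial order.
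\end{remark}

\begin{question}
Is it true, for every $k$, that an $\NIP_k$ theory with $\FOP_k$ has the strict order property?
\end{question}

\end{document}
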